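\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title[Picard numbers of weak Fano varieties]
{Effective bounds for Picard numbers of weak Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\nvol}{\widehat{\vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
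\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
    Let $X$ be an $\epsilon$-lc weak Fano variety of dimension $n\geq 2$. We prove that
    \[
        \rho(X)\leq C_n\,\epsilon^{-n(n+1)2^{n+1}},
    \]
    where $C_n$ depends only on $n$. No such bound holds with an exponent smaller than $2^n-2$. The proof rests on the explicit inequality
    \[
        \rank\Cl(X)\leq 3(n+1)(1+I^2)^n\log(2nI),
    \]
    valid for every variety of Fano type, in which $(n+1)^{n+1}/I$ is the local volume of the vertex of the anticanonical cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Birkar's theorem \cite{Bir21}, the $\epsilon$-lc weak Fano varieties of dimension $n$ form a bounded family. To classify them, one needs to know how large their invariants can be. For the anticanonical degree this is now well understood: the optimal bound for canonical weak Fano $3$-folds is $72$ \cite{JZZ}, and the optimal order in general is $\epsilon^{-(2^n-n-1)}$ \cite{BDY}.

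Much less is known about the Picard number. For surfaces, Alexeev and Mori \cite{AM04} gave a bound which is polynomial in $1/\epsilon$, and Bie \cite{Bie26} recently obtained a cubic bound for rational log Calabi--Yau surfaces. For terminal Fano $3$-folds, Nikulin \cite{Nik94} gave a bound under restrictions on the extremal contractions. For arbitrary $\epsilon$-lc Fano $3$-folds, H.~Liu deduced the following from his Kawamata--Miyaoka type inequality.

\begin{thm}[{\cite[Corollary 4.12]{Liu26}}]\label{thm.known}
    If $X$ is an $\epsilon$-lc Fano $3$-fold and $r$ is the Cartier index of $K_X$, then
    \[
        \rho(X)\leq \left(\frac{2(1+\epsilon)}{\epsilon}36r^2(6r-1)+6r\right)c_2(X)\cdot c_1(X)-2.
    \]
\end{thm}

The proof applies a Lefschetz theorem to a pluri-anticanonical surface. So it does not see the divisors contracted by $-K_X$ on a weak Fano variety. It also involves the Cartier index, which is not bounded by any polynomial in $1/\epsilon$ (Example \ref{ex.index}). We remove both restrictions, in every dimension.

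\begin{thm}[Theorem \ref{thm.poly}]\label{thm.intro1}
    For every $n$ there is a constant $C_n$ with the following property. Let $0<\epsilon\leq 1$, and let $(X,\Delta)$ be a projective $\epsilon$-lc pair of dimension $n$ such that $-(K_X+\Delta)$ is nef and big. Then
    \[
        \rho(X)\leq \rank\Cl(X)\leq C_n\,\epsilon^{-n(n+1)2^{n+1}}.
    \]
\end{thm}

For $n\geq 2$ the exponent must be at least $2^n-1$, and at least $2^n-2$ if $\Delta=0$ (Example \ref{ex.toric}). Thus the optimal exponent exists and is $2^{n+O(\log n)}$. As far as we know, no polynomial bound was available in any dimension $n\geq 3$.

Theorem \ref{thm.intro1} comes from an inequality with explicit constants, whose proof uses no boundedness theorem. For a variety $X$ of Fano type of dimension $n$, let $o$ be the vertex of the anticanonical cone $C(X)=\Spec\bigoplus_{m\geq 0}H^0(X,-mK_X)$. We put
\[
    I(X)\coloneqq \frac{(n+1)^{n+1}}{\nvol(o,C(X))},
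\]
where $\nvol$ is the local volume of Li \cite{Li18}.

\begin{thm}[Theorem \ref{thm.main}]\label{thm.intro2}
    Let $X$ be a variety of Fano type of dimension $n$, and let $I\geq I(X)$ be a real number. Then
    \[
        \rank\Cl(X)\leq 3(n+1)(1+I^2)^n\log(2nI).
    \]
\end{thm}

In particular, the Picard number is controlled by the degree and Tian's $\alpha$-invariant (see Proposition \ref{prop.cone} (5)):

\begin{cor}
    If $X$ is a klt weak Fano variety of dimension $n$, then the inequality of Theorem \ref{thm.intro2} holds with
    \[
        I=\frac{(n+1)^{n+1}}{\min\{1,\alpha(X)\}^{n+1}\,(-K_X)^n}.
    \]
\end{cor}

For toric varieties, statements of this kind belong to the geometry of numbers, see \cite{LZ91} and \cite{MS21}.

\subsection{Basic idea}

A classical way to bound the class group of a Gorenstein Fano $3$-fold is to contract divisors one by one and to observe that the degree, which is an integer, increases; see \cite{Kal11} for example. In general there are three obstacles. The anticanonical volume need not increase. When it does, it may increase by a very small rational number. Finally, the process may stop at a Mori fiber space whose base has large Picard number and worse singularities.

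We avoid the first and the third obstacle by using the effective cone in place of the Mori cone. Some extremal ray of $\Eff(X)$ is spanned by a prime divisor $E$ which survives on the anticanonical model. If a multiple of $E$ moves, then we get a fibration whose vertical divisors all lie on this ray. In this case the fiber carries the whole class group up to rank one, and we use induction on the dimension. If no multiple of $E$ moves, then $E$ can be contracted, and the volume strictly increases.

The gain in volume depends on the discrepancy and the pseudoeffective threshold of $E$. The former is bounded below in terms of a \emph{local} Cartier index, and the latter is bounded above by the Fano index of a fiber. Both indices are at most $I(X)$, because $I(X)$ does not increase when we contract a divisor or pass to a fiber. The same bound on Fano indices, together with the generic ampleness of the tangent sheaf, gives an upper bound for the volume. So the number of contractions is bounded.

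\begin{rem}
    We do not obtain the optimal exponents. The power $I^{2n}$ in Theorem \ref{thm.intro2} cannot be replaced by a power smaller than $I$ (Example \ref{ex.linear}), and we do not know whether a linear bound holds. The constant $C_n$ in Theorem \ref{thm.intro1} is not explicit, as it comes from \cite{Bir19,Bir23} and from the preprint \cite{BDY}. Our method needs $-K_X$ to be big, so it does not cover all varieties with nef anticanonical divisor.
\end{rem}

\subsection{Applications}

We give two applications besides Theorem \ref{thm.intro1}. The first one concerns K-semistable varieties, for which the degree alone is enough. For a klt variety $Y$, let $e(Y)$ be the number of exceptional prime divisors over $Y$ with discrepancy at most zero.

\begin{thm}[Corollary \ref{cor.kss}]
    Let $Y$ be a K-semistable klt Fano variety of dimension $n$, and put $I=(n+1)^{n+1}/(-K_Y)^n$. Then
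    \[
        \rank\Cl(Y)+e(Y)\leq 3(n+1)(1+I^2)^n\log(2nI).
    \]
\end{thm}

For canonical Fano $3$-folds, Theorem \ref{thm.known} gives a bound of order $10^{12}$. The second application lowers it and extends it to weak Fano $3$-folds and to class groups.

\begin{thm}[Corollary \ref{cor.3fold}]
    Let $X$ be a canonical weak Fano $3$-fold. Then $\rank\Cl(X)<1.5\cdot 10^6$.
\end{thm}

\section{Preliminaries}

All varieties are defined over $\mathbb C$, and our terminology follows \cite{KM98}. A \emph{contraction} is a projective surjective morphism with connected fibers between normal varieties. A \emph{birational contraction} is a birational map between normal projective varieties whose inverse contracts no divisor.

\subsection{Singularities}

A pair $(X,\Delta)$ consists of a normal variety and an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier. It is \emph{$\epsilon$-lc} if the discrepancy satisfies $a(E,X,\Delta)\geq\epsilon-1$ for every prime divisor $E$ on $X$ or over $X$. A klt projective variety $X$ is \emph{Fano} (resp.\ \emph{weak Fano}) if $-K_X$ is ample (resp.\ nef and big). In this case $\alpha(X)$ is the infimum of $\lct(X;D)$ over all effective $D\sim_{\mathbb Q}-K_X$.

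Let $Y$ be normal with $K_Y$ $\mathbb Q$-Cartier, and let $s$ be a nonzero rational section of $\mathcal O_Y(-mK_Y)$. Then $s$ has a divisor $\Div_Ws$ on every normal birational model $W$. Its coefficient $\ord_E(s)$ along a prime divisor $E\subset W$ does not depend on $W$, and
\begin{equation}\label{eq.order}
    \ord_E(s)=\ord_E(\Div_Ys)-m\,a(E,Y).
\end{equation}

\subsection{Varieties of Fano type}

A normal projective variety $X$ of positive dimension is \emph{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef and big. This property passes to small $\mathbb Q$-factorializations, to birational contractions, and to general fibers of contractions, see \cite[\S\,2]{PS09}.

An effective divisor is \emph{movable} if its stable base locus contains no divisor. A prime divisor $E$ is \emph{fixed} if $h^0(X,mE)=1$ for all $m\geq 0$.

\begin{prop}[{\cite[Corollary 1.3.2]{BCHM}, \cite{HK00}}]\label{prop.mds}
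    Let $X$ be a $\mathbb Q$-factorial variety of Fano type.
    \begin{enumerate}
        \item The group $\Cl(X)$ is finitely generated and $\Cl(X)_{\mathbb Q}=N^1(X)_{\mathbb Q}$. The pseudoeffective cone $\Eff(X)$ is spanned by finitely many prime divisors.
        \item Let $D$ be an effective divisor. There is a birational contraction $\phi\colon X\dashrightarrow X'$ to a $\mathbb Q$-factorial variety which contracts exactly the prime divisors in the stable base locus of $D$. Moreover, there is a contraction $f\colon X'\to Z$ and an ample $\mathbb Q$-divisor $A$ with $\phi_*D\sim_{\mathbb Q}f^*A$ and $H^0(X,mD)=H^0(Z,mA)$ for all sufficiently divisible $m$.
    \end{enumerate}
\end{prop}

We will use three consequences. First, a fixed prime divisor is the only exceptional divisor of some birational contraction to a $\mathbb Q$-factorial variety. Second, an extremal ray of $\Eff(X)$ spanned by a non-fixed prime divisor $E$ contains a nonzero movable divisor, namely the movable part of $|mE|$. Third, let $\sigma$ be the smallest face of $\Eff(X)$ containing $D$. A prime divisor $P$ lies in $\sigma$ if and only if it is a component of a member of some $|mD|$. Hence
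\begin{equation}\label{eq.face}
    P\in\sigma\iff P\text{ is contracted by }\phi\text{, or }\phi_*P\text{ is vertical over }Z.
\end{equation}

For any $X$ of Fano type, the ring $R(X)\coloneqq\bigoplus_{m\geq 0}H^0(X,-mK_X)$ is finitely generated. The \emph{anticanonical model} $Y\coloneqq\Proj R(X)$ is a klt Fano variety. The map $X\dashrightarrow Y$ is a birational contraction, and $a(E,Y)\leq 0$ for every prime divisor $E$ on $X$. By \eqref{eq.order}, we have $R(X)=R(Y)$.

\subsection{Local volumes}

Let $u$ be a closed point of a klt variety $U$ of dimension $d$. Its \emph{local volume} is
\begin{equation}\label{eq.nvol}
    \nvol(u,U)\coloneqq\inf_v A_U(v)^d\vol(v)=\inf_{\mathfrak a}\lct_u(\mathfrak a)^d\,\mathrm{e}(\mathfrak a).
\end{equation}
Here $v$ runs over the divisorial valuations centered at $u$, $A_U(v)$ is the log discrepancy, and $\vol(v)=\lim_{k}d!\,k^{-d}\dim\mathcal O_{U,u}/\{v\geq k\}$. In the second expression, $\mathfrak a$ runs over the $\mathfrak m_u$-primary ideals and $\mathrm{e}(\mathfrak a)$ is the multiplicity. The local volume is positive by \cite{Li18}. The second equality is \cite[Theorem 27]{Liu18}, and it shows that the local volume is invariant under \'etale morphisms. We put
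\[
    I(u,U)\coloneqq d^d/\nvol(u,U).
\]

\begin{thm}[{\cite[Theorem 1.6]{LiuXu19}, \cite[Theorem 1.3 and Corollary 1.4]{XZ21}}]\label{thm.XZ}
    We have $I(u,U)\geq 1$. The Cartier index at $u$ of any $\mathbb Q$-Cartier Weil divisor is at most $I(u,U)$.
\end{thm}

The next observation is a variant of \cite[Lemma 2.9]{LiuXu19}. It is important for us that the morphism need not be proper.

\begin{prop}\label{prop.mono}
    Let $\psi\colon U\to U'$ be a birational morphism of klt varieties with $K_U=\psi^*K_{U'}$. Then $I(u,U)\leq I(\psi(u),U')$ for every closed point $u\in U$.
\end{prop}

\begin{proof}
    A valuation $v$ centered at $u$ is centered at $\psi(u)$, and $A_U(v)=A_{U'}(v)$. As $\mathcal O_{U',\psi(u)}/\{v\geq k\}$ injects into $\mathcal O_{U,u}/\{v\geq k\}$, the volume of $v$ on $U'$ is at most its volume on $U$.
\end{proof}

Recall that a very general fiber of a family of complex varieties is isomorphic, as an abstract scheme, to the geometric generic fiber \cite[Lemma 2.1]{Via13}. The isomorphism can be chosen to respect a given section.

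\begin{prop}\label{prop.family}
    Let $U$ be a klt variety, and let $U\to S$ be a morphism with a section $\iota$ whose general fibers are irreducible of dimension $d\geq 1$. Suppose that $I(\iota(z),U)\leq I$ for all closed points $z\in S$. Then $I(\iota(z),U_z)\leq I$ for very general $z$.
\end{prop}

\begin{proof}
    We may assume that $S$ is smooth of dimension $s\geq 1$. Let $\mathfrak a$ be an ideal on a very general fiber $U_z$ which is primary to the maximal ideal of $\iota(z)$. Put $c\coloneqq\lct(\mathfrak a)\in\mathbb Q$.

    We view $\mathfrak a$ as an ideal on the geometric generic fiber and spread it out together with a log resolution. After an \'etale base change, we obtain an ideal $\mathfrak A$ on $U$ cosupported on $\iota(S)$ with the following property. For a very general $z'\in S$ and $u\coloneqq\iota(z')$, we have $\lct_u(\mathfrak A)=c$, and $\mathfrak A|_{U_{z'}}$ has multiplicity $\mathrm{e}(\mathfrak a)$.

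    Let $t_1,\dots,t_s$ be local parameters at $z'$ and let $\mathfrak n\subset\mathcal O_{U,u}$ be the ideal they generate. Then $\lct_u(\mathfrak n)\leq s$. Choose positive integers $i,j$ with $cj=di$, and put $\mathfrak b\coloneqq\mathfrak A^i+\mathfrak n^j$. By the summation formula for multiplier ideals \cite[Theorem 3.2]{Tak06}, the log canonical threshold of a sum of two ideals is at most the sum of their thresholds. Hence
    \[
        \lct_u(\mathfrak b)\leq \frac ci+\frac sj=\frac{d+s}{j}.
    \]
    Choose $g_1,\dots,g_d\in\mathfrak A$ whose restrictions generate a reduction of $\mathfrak A|_{U_{z'}}$. Then $\mathfrak b$ contains the system of parameters $g_1^i,\dots,g_d^i,t_1^j,\dots,t_s^j$ of the Cohen--Macaulay ring $\mathcal O_{U,u}$. So $\mathrm{e}(\mathfrak b)\leq i^dj^s\,\mathrm{e}(\mathfrak a)$. By \eqref{eq.nvol},
    \[
        \frac1I\leq\frac{\lct_u(\mathfrak b)^{d+s}\,\mathrm{e}(\mathfrak b)}{(d+s)^{d+s}}\leq\frac{i^d\,\mathrm{e}(\mathfrak a)}{j^d}=\frac{c^d\,\mathrm{e}(\mathfrak a)}{d^d}.
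    \]
    Now take the infimum over $\mathfrak a$.
\end{proof}

\subsection{The anticanonical cone}

Let $X$ be a variety of Fano type of dimension $n$, and let $f\colon X\to Z$ be a contraction. We put
\[
    C(X/Z)\coloneqq\Spec_Z\bigoplus_{m\geq 0}f_*\mathcal O_X(-mK_X).
\]
This is a normal variety of dimension $n+1$ with a zero section $Z\hookrightarrow C(X/Z)$. It is birational to the total space of the canonical bundle of the smooth locus of $X$. That total space carries the nowhere vanishing form
\[
    \omega=dt\wedge dx_1\wedge\dots\wedge dx_n,
\]
where the $x_i$ are local coordinates and $t$ is the fiber coordinate with respect to $dx_1\wedge\dots\wedge dx_n$. As a rational form, $\omega$ depends only on the function field of $X$.

We claim that $C(X/Z)$ is klt and that $\omega$ generates its canonical sheaf. Indeed, let $Y\to Z$ be the relative anticanonical model, so that $C(X/Z)=C(Y/Z)$. Locally on $Y$, let $\widetilde Y\to Y$ be the index one cover, of degree $r$. Then
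\begin{equation}\label{eq.seifert}
    C(Y/Y)=(\widetilde Y\times\mathbb A^1)/\mu_r,
\end{equation}
and the action is free in codimension one. So the claim holds for $C(Y/Y)$. The natural morphism $C(Y/Y)\to C(Y/Z)$ is proper and birational. Thus $\omega$ has trivial divisor on $C(Y/Z)$, the morphism is crepant, and the claim follows. In particular, Proposition \ref{prop.mono} applies to all natural birational morphisms between such cones.

\begin{defn}
    When $Z$ is a point, we write $C(X)=\Spec R(X)$ for the above cone and $o$ for its vertex. We put $I(X)\coloneqq I(o,C(X))$.
\end{defn}

Note that $I(X)$ depends only on $R(X)$. So it is unchanged by small modifications and by passing to the anticanonical model. Part (5) below is known, cf.\ \cite{Zhu24}, and we include its short proof.

\begin{prop}\label{prop.cone}
    Let $X$ be a variety of Fano type of dimension $n$ with anticanonical model $Y$.
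    \begin{enumerate}
        \item If $X\dashrightarrow X'$ is a birational contraction, then $I(X')\leq I(X)$.
        \item If $F$ is a very general fiber of a contraction $X\to Z$ with $\dim Z<n$, then $I(F)\leq I(X)$.
        \item The Cartier index of $K_Y$ at any point is at most $I(X)$.
        \item If $-K_X\sim_{\mathbb Q}qA$ for a Weil divisor $A$ and a positive integer $q$, then $q\leq I(X)$.
        \item We have
        \[
            \min\{1,\alpha(Y)\}^{n+1}\vol(-K_X)\leq\frac{(n+1)^{n+1}}{I(X)}\leq\vol(-K_X).
        \]
    \end{enumerate}
\end{prop}

\begin{proof}
    (1) The inclusion $R(X)\subset R(X')$ gives a birational morphism $C(X')\to C(X)$ sending the vertex to the vertex. Apply Proposition \ref{prop.mono}.

    (2) The morphism $C(X/Z)\to C(X)$ sends the zero section to $o$. So $I(u,C(X/Z))\leq I(X)$ at every point $u$ of the zero section. A very general fiber of $C(X/Z)\to Z$ is $C(F)$, and we conclude by Proposition \ref{prop.family}.

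    (3) Let $y\in Y$, and let $u$ be the point over $y$ of the zero section $Y_0\subset C(Y/Y)$. As in (2), we have $I(u,C(Y/Y))\leq I(Y)=I(X)$. The ideal of $kY_0$ is $\bigoplus_{m\geq k}\mathcal O_Y(-mK_Y)$. It is principal at $u$ if and only if $kK_Y$ is Cartier at $y$. So the assertion follows from Theorem \ref{thm.XZ}.

    (4) We may replace $X$ by $Y$. Outside a subset of codimension two, $C(Y)$ is the $\mathbb G_m$-bundle associated with $K_Y$ over the smooth locus of $Y$. Hence the class group of $C(Y)$, which is also that of its local ring at $o$, is $\Cl(Y)/\mathbb ZK_Y$. The class of $A$ in this group has some finite order $k$. Then $kA\sim-jK_Y$ for an integer $j$, so $k=jq\geq q$. On the other hand, $k\leq I(X)$ by Theorem \ref{thm.XZ}.

    (5) Put $V\coloneqq\vol(-K_X)$ and $t\coloneqq\min\{1,\alpha(Y)\}$. The valuation $\ord_{Y_0}$ has log discrepancy $1$ and volume $V$. This gives the second inequality.

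    For $0\neq s\in R(Y)_m$ with $m\geq 1$, the pair $(Y,\frac tm\Div_Ys)$ is lc. As $t\leq 1$, it follows from \eqref{eq.seifert} that the function $s$ on $C(Y)$ has log canonical threshold at least $t/m$. Any nonzero $g\in R(Y)_{\leq k}$ degenerates under the $\mathbb G_m$-action to its homogeneous part of lowest degree. So $\lct_o(g)\geq t/k$ by semicontinuity. Thus $v(g)\leq kA(v)/t$ for every valuation $v$ centered at $o$. Since $\dim R(Y)_{\leq k}\sim Vk^{n+1}/(n+1)!$, we obtain $A(v)^{n+1}\vol(v)\geq t^{n+1}V$.
\end{proof}

\section{An upper bound for the Picard number}

We first bound the lattice distance from $-K_X$ to the facets of the effective cone. A \emph{facet form} is a surjective homomorphism $\gamma\colon\Cl(X)\to\mathbb Z$ which is nonnegative on $\Eff(X)$ and vanishes on a face of codimension one.

\begin{prop}\label{prop.facet}
    Let $X$ be a $\mathbb Q$-factorial variety of Fano type. Then $\gamma(-K_X)\leq I(X)$ for every facet form $\gamma$. In particular, if $E$ is a prime divisor and $-K_X-\tau E$ is pseudoeffective, then $\tau\leq I(X)$.
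\end{prop}

\begin{proof}
    Put $q\coloneqq\gamma(-K_X)>0$ and choose a Weil divisor $A$ with $\gamma(A)=1$. Apply Proposition \ref{prop.mds} (2) to a divisor $D$ in the relative interior of the facet $\sigma$ defined by $\gamma$. We obtain $\phi\colon X\dashrightarrow X'$ and $f\colon X'\to Z$. Here $\dim Z<\dim X$, as $D$ is not big.

    The class of $-K_X-qA$ is a rational linear combination of prime divisors in $\sigma$. By \eqref{eq.face}, these are contracted by $\phi$ or vertical over $Z$. Hence $-K_F\sim_{\mathbb Q}q(\phi_*A)|_F$ on a very general fiber $F$ of $f$. Then Proposition \ref{prop.cone} gives
    \[
        q\leq I(F)\leq I(X')\leq I(X).
    \]

    For the last assertion, take $\tau$ maximal. Then $\gamma(-K_X)=\tau\gamma(E)$ for some facet form $\gamma$, and $\gamma(E)$ is a positive integer.
\end{proof}

Next we bound the volume. The use of jets and slopes for this purpose goes back to Ran and Clemens \cite{RC00}. We use the filtration of \cite[\S\,2]{LyuZhang} and \cite[Theorem 3.2]{BY26}, with slopes taken against a sum of facet forms.

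\begin{prop}\label{prop.volume}
    Let $X$ be a variety of Fano type of dimension $n\geq 2$. Then
    \[
        \vol(-K_X)\leq 2\left(2n^2I(X)\right)^n.
    \]
\end{prop}

\begin{proof}
    A birational contraction does not decrease $\vol(-K_X)$ and does not increase $I(X)$. So we may assume that $X$ is $\mathbb Q$-factorial and has no fixed prime divisor. Then every extremal ray of $\Eff(X)$ contains a movable divisor, so every effective divisor is movable. After a small modification, $X$ is therefore a klt weak Fano variety.

    We claim that $\rho\coloneqq\rho(X)\leq n$. Choose faces $0=\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_\rho=\Eff(X)$ and a divisor $D_i$ in the relative interior of each $\sigma_i$. Let $Z_i$ be the base given by Proposition \ref{prop.mds} (2) for $D_i$. The fields $\mathbb C(Z_i)$ form an increasing chain, and each of them is algebraically closed in $\mathbb C(X)$. Suppose that $\mathbb C(Z_i)=\mathbb C(Z_{i+1})$. Take $P,P'\in|mD_{i+1}|$ without common components. Then $P-P'$ is the divisor of a function in $\mathbb C(Z_i)$, so $P$ is vertical over $Z_i$. By \eqref{eq.face} we get $D_{i+1}\in\sigma_i$, a contradiction. Hence $\dim Z_i<\dim Z_{i+1}$ for all $i$, which proves the claim.

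    Let $\gamma$ be the sum of $\rho$ linearly independent facet forms. It is nonnegative on $\Eff(X)$, so it is a movable curve class. Moreover, $\gamma(D)\geq 1$ for every pseudoeffective Weil divisor $D\not\equiv 0$. By Proposition \ref{prop.facet},
    \[
        h\coloneqq\gamma(-K_X)\leq nI(X).
    \]
    Let $\mathcal Q$ be a nonzero torsion-free quotient of $\mathcal T_X$. As $-K_X$ is nef, $c_1(\mathcal Q)$ is pseudoeffective by \cite[Theorem 1.4]{Ou23}. As $X$ is weak Fano, its canonical extension is generically ample by \cite[Proposition 2.9]{Liu26}. Hence so is its quotient $\mathcal T_X$, and $c_1(\mathcal Q)\not\equiv 0$. It follows that $\gamma(c_1(\mathcal Q))\geq 1$, and thus $\mu_{\gamma,\max}(\Omega_X^{[1]})\leq-1/n$. The maximal slope is additive under reflexive tensor products \cite[Theorem 4.2]{GKP16}. Therefore
    \begin{equation}\label{eq.slope}
        \mu_{\gamma,\max}\left((\Sym^j\Omega^1_X\otimes\mathcal O_X(-mK_X))^{**}\right)\leq mh-\frac jn.
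    \end{equation}

    Put $W\coloneqq H^0(X,-mK_X)$. On the smooth locus of $X$, let $\mathcal K_j\subset W\otimes\mathcal O_X$ be the kernel of the evaluation of jets of order less than $j$. Then $\mathcal K_0=W\otimes\mathcal O_X$, and $\mathcal K_j=0$ for $j\gg0$. The quotient $\mathcal K_j/\mathcal K_{j+1}$ is a subsheaf of $\Sym^j\Omega^1_X\otimes\mathcal O_X(-mK_X)$. Let $b_j$ be its rank, so that $\sum_jb_j=\dim W$. By \eqref{eq.slope},
    \[
        0=\sum_j\gamma\left(c_1(\mathcal K_j/\mathcal K_{j+1})\right)\leq\sum_jb_j\left(mh-\frac jn\right).
    \]
    Hence the indices $j>2mnh$ account for at most half of $\dim W$, and
    \[
        \dim W\leq 2\sum_{j\leq 2mnh}b_j\leq 2\binom{2mnh+n}{n}.
    \]
    Letting $m\to\infty$ yields $\vol(-K_X)\leq 2(2nh)^n$.
\end{proof}

The following proposition measures the gain in volume in one step.

\begin{prop}\label{prop.step}
    Let $X$ be a $\mathbb Q$-factorial variety of Fano type of dimension $n$, and let $I\geq I(X)$. Let $X\dashrightarrow X_1$ be a birational contraction with a single exceptional prime divisor $E$. Suppose that $E$ is not contracted on the anticanonical model of $X$. Then $a(E,Y_1)>0$, where $Y_1$ is the anticanonical model of $X_1$, and
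    \[
        \vol(-K_X)\leq\left(1-\frac{1}{(1+I^2)^n}\right)\vol(-K_{X_1}).
    \]
\end{prop}

\begin{proof}
    Put $a\coloneqq a(E,Y_1)$. By \eqref{eq.order} and $R(X_1)=R(Y_1)$, for all integers $m,j\geq 0$ we have
    \begin{equation}\label{eq.sections}
        H^0(X,-mK_X-jE)=\{s\in R(Y_1)_m\mid\ord_E(\Div_{Y_1}s)\geq ma+j\}.
    \end{equation}
    If $a\leq 0$, then $R(X)=R(Y_1)$. So $Y_1$ would be the anticanonical model of $X$, and $E$ would be contracted on it. Hence $a>0$. Let $r$ be the Cartier index of $K_{Y_1}$ at a point of the center of $E$. Then $ra\in\mathbb Z$, and $r\leq I(X_1)\leq I$ by Proposition \ref{prop.cone}. Thus $a\geq 1/I$.

    Let $\tau$ be the largest number such that $-K_X-\tau E$ is pseudoeffective. Then $\tau\leq I$ by Proposition \ref{prop.facet}, and so
    \[
        \lambda\coloneqq\frac{a}{a+\tau}\geq\frac{1}{1+I^2}.
    \]

    Take a resolution of $Y_1$ on which $E$ is a divisor, and a flag on it starting with $E$. Let $\Sigma\subset\mathbb R^n$ be the Okounkov body of the pullback of $-K_{Y_1}$, so that $n!\vol(\Sigma)=\vol(-K_{X_1})$ by \cite[Theorem A]{LM09}. The minimum of the first coordinate $x_1$ on $\Sigma$ is $0$, because $-K_{Y_1}$ is ample. By \eqref{eq.sections}, its maximum is $a+\tau$, and
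    \[
        \vol(-K_X)\leq n!\vol(\Sigma\cap\{x_1\geq a\}).
    \]
    Choose $p\in\Sigma$ with $x_1(p)=0$. By convexity, $\Sigma\cap\{x_1\leq a\}$ contains $(1-\lambda)p+\lambda\Sigma$, whose volume is $\lambda^n\vol(\Sigma)$. The inequality follows.
\end{proof}

\begin{thm}\label{thm.main}
    Let $X$ be a variety of Fano type of dimension $n$, and let $I\geq I(X)$ be a real number. Then
    \[
        \rank\Cl(X)\leq\Phi_n(I)\coloneqq 3(n+1)(1+I^2)^n\log(2nI).
    \]
\end{thm}

\begin{proof}
    We argue by induction on $n$. The case $n=1$ is clear, since $I\geq 1$. So let $n\geq 2$. Taking a small $\mathbb Q$-factorialization, we may assume that $X$ is $\mathbb Q$-factorial. Consider a maximal sequence
    \begin{equation}\label{eq.chain}
        X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_k
    \end{equation}
    of birational contractions between $\mathbb Q$-factorial varieties with the following property. The map $X_i\dashrightarrow X_{i+1}$ has a single exceptional prime divisor, and this divisor is not contracted on the anticanonical model $Y_i$ of $X_i$. Then $\rho(X)=k+\rho(X_k)$, and $I(X_i)\leq I$ for all $i$.

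    By Propositions \ref{prop.volume} and \ref{prop.cone} (5), we have
    \[
        \frac{\vol(-K_{X_k})}{\vol(-K_X)}\leq\frac{2(2n^2I)^n\,I}{(n+1)^{n+1}}\leq(2nI)^{n+1}.
    \]
    By Proposition \ref{prop.step}, each step increases $\log\vol(-K_{X_i})$ by at least $(1+I^2)^{-n}$. Therefore
    \begin{equation}\label{eq.length}
        k\leq(n+1)(1+I^2)^n\log(2nI)=\frac13\Phi_n(I).
    \end{equation}

    If $\rho(X_k)=1$, then we are done. Suppose that $\rho(X_k)\geq 2$. The pushforward $\Cl(X_k)_{\mathbb Q}\to\Cl(Y_k)_{\mathbb Q}$ is nonzero. So some extremal ray $\sigma$ of $\Eff(X_k)$ is spanned by a prime divisor which is not contracted on $Y_k$. By the maximality of \eqref{eq.chain}, this divisor is not fixed. Hence $\sigma$ contains a nonzero movable divisor, which is not big as $\rho(X_k)\geq 2$. Proposition \ref{prop.mds} (2) then gives a small modification $X'$ of $X_k$ and a contraction $f\colon X'\to Z$ with $0<\dim Z<n$.

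    Let $\eta$ be the generic point of $Z$. The kernel of $\Cl(X')\to\Cl(X'_\eta)$ is generated by the vertical prime divisors, and these all lie on the ray $\sigma$ by \eqref{eq.face}. The kernel of $\Cl(X'_\eta)\to\Cl(X'_{\bar\eta})$ is torsion, as one sees by taking norms. As a very general fiber $F$ of $f$ is isomorphic to $X'_{\bar\eta}$ as a scheme, we obtain
    \begin{equation}\label{eq.fiber}
        \rho(X_k)\leq\rank\Cl(F)+1.
    \end{equation}
    The variety $F$ is of Fano type, and $I(F)\leq I$ by Proposition \ref{prop.cone} (2). Since $1+I^2\geq 2$, the induction hypothesis gives $\rank\Cl(F)\leq\Phi_{n-1}(I)\leq\frac12\Phi_n(I)$. Combining this with \eqref{eq.length} and \eqref{eq.fiber} yields
    \[
        \rho(X)\leq\frac13\Phi_n(I)+\frac12\Phi_n(I)+1\leq\Phi_n(I).\qedhere
    \]
\end{proof}

The bound must grow at least linearly in $I$, as the next example shows.

\begin{ex}\label{ex.linear}
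    Let $n,k\geq 2$. Let $\mu_k$ act on $(\mathbb P^1)^n$ with weights $(1,-1,0,\dots,0)$, and let $Y$ be the quotient. The quotient map is \'etale in codimension one. So $(-K_Y)^n=2^nn!/k$ and $\alpha(Y)\geq\alpha((\mathbb P^1)^n)=1/2$. Let $X\to Y$ be the crepant resolution of the two loci of $A_{k-1}$ singularities. Then $X$ is a weak Fano variety with $\rho(X)=n+2(k-1)$. By Proposition \ref{prop.cone} (5), $I(X)$ is at most $k$ times a constant depending only on $n$.
\end{ex}

\section{Some applications}

To apply Theorem \ref{thm.main}, it remains to estimate $I(X)$. In this section, $c_n$ and $C_n$ denote positive constants which depend only on $n$ and may change from line to line.

\subsection{Weak Fano varieties with $\epsilon$-lc singularities}

By Proposition \ref{prop.cone} (5), we need lower bounds for the $\alpha$-invariant and for the degree. The first one is provided by Bie, Du and Yu.

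\begin{thm}[{\cite[Theorem 1.2]{BDY}}]\label{thm.BDY}
    Let $Y$ be an $n$-dimensional variety of Fano type with $K_Y$ $\mathbb Q$-Cartier. Let $B,D\sim_{\mathbb Q}-K_Y$ be effective $\mathbb Q$-divisors such that $(Y,B)$ is $\epsilon$-lc. Then $(Y,(1-t)B+tD)$ is lc for $0\leq t\leq c_n\epsilon^{2^n-1}$.
\end{thm}

A polynomial lower bound for the degree is also proved in \cite{BDY}, and the quadratic bound for surfaces is in \cite{Bie26}. To keep track of the exponent, we derive the bound we need directly from two theorems of Birkar.

\begin{prop}\label{prop.lower}
    Let $Y$ be an $\epsilon$-lc Fano variety of dimension $n$, where $0<\epsilon\leq 1$. Then $(-K_Y)^n\geq c_n\epsilon^n$.
\end{prop}

\begin{proof}
    By \cite[Theorem 1.1]{Bir19}, there is a positive integer $l$ depending only on $n$ and a divisor $M\in|-lK_Y|$ such that $(Y,B)$ is lc, where $B\coloneqq M/l$. By \cite[Corollary 1.4.3]{BCHM}, there is a projective birational morphism $\pi\colon W\to Y$, with $W$ $\mathbb Q$-factorial, which extracts exactly the exceptional divisors of log discrepancy less than $1/l$. Then $K_W+\Gamma=\pi^*K_Y$ with $\Gamma\geq 0$, so $W$ is $\frac1l$-lc.

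    Let $E$ be a $\pi$-exceptional prime divisor. Its log discrepancy with respect to $(Y,B)$ lies in $\frac1l\mathbb Z\cap[0,\frac1l)$, so it is zero. Hence the coefficient of $E$ in $\pi^*B$ is $1+a(E,Y)\geq\epsilon$. It follows that $N\coloneqq\epsilon^{-1}\pi^*B$ is an effective nef and big $\mathbb R$-divisor whose nonzero coefficients are at least $1/l$. Moreover, $N-K_W$ is pseudoeffective. For such a divisor on a $\frac1l$-lc variety, \cite[Theorem 4.2]{Bir23} states that $|mN|$ defines a birational map for some $m$ depending only on $n$ and $l$. Therefore $(m/\epsilon)^n(-K_Y)^n=\vol(mN)\geq 1$.
\end{proof}

\begin{thm}\label{thm.poly}
    Let $0<\epsilon\leq 1$, and let $(X,\Delta)$ be a projective $\epsilon$-lc pair of dimension $n$ such that $-(K_X+\Delta)$ is nef and big. Then
    \[
        I(X)\leq C_n\,\epsilon^{1-(n+1)2^n}\qquad\text{and}\qquad\rank\Cl(X)\leq C_n\,\epsilon^{-n(n+1)2^{n+1}}.
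    \]
\end{thm}

\begin{proof}
    The divisor $-(K_X+\Delta)$ is semiample. So there is $B\geq\Delta$ such that $K_X+B\sim_{\mathbb Q}0$ and $(X,B)$ is $\frac\epsilon2$-lc. Let $B_Y$ be the pushforward of $B$ to the anticanonical model $Y$ of $X$. The pair $(Y,B_Y)$ is crepant to $(X,B)$, so both $(Y,B_Y)$ and $Y$ are $\frac\epsilon2$-lc. By Theorem \ref{thm.BDY} and Proposition \ref{prop.lower},
    \[
        \alpha(Y)\geq c_n\epsilon^{2^n-1}\qquad\text{and}\qquad(-K_Y)^n\geq c_n\epsilon^n.
    \]
    As $(n+1)(2^n-1)+n=(n+1)2^n-1$, the first inequality follows from Proposition \ref{prop.cone} (5). Then Theorem \ref{thm.main} gives
    \[
        \rank\Cl(X)\leq C_n\,\epsilon^{2n-n(n+1)2^{n+1}}\log(2/\epsilon),
    \]
    and $\epsilon^{2n}\log(2/\epsilon)$ is bounded.
\end{proof}

By Proposition \ref{prop.cone}, the bound for $I(X)$ is also a bound for the $\mathbb Q$-Fano index and for the local Cartier indices of the canonical divisor of an $\epsilon$-lc Fano variety.

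The exponent in Theorem \ref{thm.poly} has to be exponential in $n$. The following example uses simplices of the type considered in \cite{LZ91} and \cite{Amb16}.

\begin{ex}\label{ex.toric}
    Let $n\geq 2$ and let $q$ be a large prime. Put $u_1\coloneqq q$ and $u_{i+1}\coloneqq u_i(u_i+1)$. Then $u_i\geq q^{2^{i-1}}$ and $\sum_{i=1}^n\frac{q}{u_i+1}=1-\frac{q}{u_{n+1}}$. Consider the lattice simplex
    \[
        Q\coloneqq\Big\{x\in\mathbb R^n\ \Big|\ x_i\geq-q\text{ for all }i,\quad\sum_{i=1}^n\frac{x_i+q}{u_i+1}\leq 1\Big\}.
    \]
    The origin is the only point of $q\mathbb Z^n$ in its interior. So the gauge $\|v\|\coloneqq\min\{t\geq 0\mid v\in tQ\}$ is at least $1/q$ on nonzero lattice vectors.

    Let $X$ be given by a projective simplicial fan which refines the fan over the faces of $Q$ and whose rays are generated by all the primitive lattice points $v\in Q$. Put $\Delta\coloneqq\sum_v(1-\|v\|)D_v$. The log discrepancy function of $(X,\Delta)$ is the convex function $\|\cdot\|$. Hence $(X,\Delta)$ is $\frac1q$-lc and $-(K_X+\Delta)$ is nef and big. The simplex $Q$ contains the box $\prod_i[-q,-q+u_i/n]$, and a positive proportion of the lattice points of this box have $\gcd(x_1,x_2)=1$. Therefore $\rho(X)\geq c_nq^{2^n-1}$.

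    To get an example without boundary, let $Q'$ be the convex hull of the primitive lattice points of $Q$. Refine the fan over the faces of $Q'$ by using all the primitive lattice points on $\partial Q'$. This gives a $\frac1q$-lc weak Fano variety $X'$. Counting the points with $x_1=-q$ shows that $\rho(X')\geq c_nq^{2^n-2}$.
\end{ex}

In contrast with the local indices, the global Cartier index has no polynomial bound. So Theorem \ref{thm.poly} cannot be deduced from Theorem \ref{thm.known}, even for Fano $3$-folds.

\begin{ex}\label{ex.index}
    Fix $k\geq 1$ and let $q\gg k$ be a prime. Let $S$ be the toric del Pezzo surface given by the convex hull of $(-1,0)$, $(0,-1)$ and the points $v_i\coloneqq(i,q-i^2)$ for $1\leq i\leq k+1$. This polygon lies in $[-q,q]^2$, so $S$ is $\frac1q$-lc. For $1\leq i\leq k$, the edge $v_iv_{i+1}$ lies on the line $(2i+1)x+y=q+i(i+1)$. So it gives a point of index $q+i(i+1)$. The pairwise greatest common divisors of these $k$ numbers are at most $k(k+1)$. Hence the Cartier index of the $\frac1q$-lc Fano $3$-fold $S\times\mathbb P^1$ is at least $q^k$ times a positive constant depending only on $k$.
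\end{ex}

\subsection{K-semistable Fano varieties}

Recall that $e(Y)$ is the number of exceptional prime divisors $E$ over $Y$ with $a(E,Y)\leq 0$.

\begin{cor}\label{cor.kss}
    Let $Y$ be a K-semistable klt Fano variety of dimension $n$. Then
    \[
        \rank\Cl(Y)+e(Y)\leq\Phi_n\left(\frac{(n+1)^{n+1}}{(-K_Y)^n}\right).
    \]
\end{cor}

\begin{proof}
    By \eqref{eq.seifert}, the zero section $Y_0\simeq Y$ of $C(Y/Y)$ is a Koll\'ar component over $o\in C(Y)$ with trivial different. A K-semistable Koll\'ar component computes the local volume \cite[Theorem 1.2]{LiXu20}. Hence $\nvol(o,C(Y))=(-K_Y)^n$.

    Let $X\to Y$ be a projective birational morphism extracting exactly the divisors counted by $e(Y)$ \cite[Corollary 1.4.3]{BCHM}. Then $X$ is of Fano type, and $R(X)=R(Y)$ by \eqref{eq.order}. Since $\rank\Cl(X)=\rank\Cl(Y)+e(Y)$, we conclude by Theorem \ref{thm.main}.
\end{proof}

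\subsection{Canonical weak Fano $3$-folds}

In dimension three, the proof of Theorem \ref{thm.main} can be run with the following sharper input. For a terminal weak Fano $3$-fold, the indices $r_i$ in Reid's basket satisfy $\sum_i(r_i-1/r_i)\leq 24$ \cite{KMMT}. So all its local indices are at most $24$. Its global Cartier index is at most $840$ \cite[Proposition 2.4]{CJ16}, and its degree is at most $72$ \cite[Theorem 1.1]{JZZ}.

\begin{cor}\label{cor.3fold}
    Let $X$ be a canonical weak Fano $3$-fold. Then
    \[
        \rank\Cl(X)\leq 72\cdot 24\cdot 840+10<1.5\cdot 10^6.
    \]
\end{cor}

\begin{proof}
    We may assume that $X$ is $\mathbb Q$-factorial, and we consider the sequence \eqref{eq.chain}. Let $P$ be any prime divisor over $X$. Choose $s\in R(Y_i)\subset R(Y_{i+1})$, homogeneous of positive degree, with $\ord_P(\Div_{Y_i}s)=0$. Then \eqref{eq.order} shows that $a(P,Y_{i+1})\geq a(P,Y_i)$. As $Y_0$ is canonical, so is every $Y_i$.

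    Let $H_i$ and $H_{i+1}$ be the pullbacks of $-K_{Y_i}$ and $-K_{Y_{i+1}}$ to a common resolution. Let $E$ be the exceptional divisor of $X_i\dashrightarrow X_{i+1}$, which is a divisor on $Y_i$. By the above, $H_{i+1}-H_i$ is effective and contains $E$ with coefficient $a\coloneqq a(E,Y_{i+1})$. Hence
    \[
        H_{i+1}^3-H_i^3\geq a\,H_i^2\cdot E.
    \]
    We have $a>0$ by Proposition \ref{prop.step}. Computing $a$ on a terminalization of $Y_{i+1}$ gives $a\geq 1/24$. A terminalization of $Y_i$ has isolated singularities. So if $r$ is its Cartier index, then $rH_i^2\cdot E$ is a positive integer. Thus $H_i^2\cdot E\geq 1/840$, and it follows that $k\leq 72\cdot 24\cdot 840$.

    It remains to show that $\rho(X_k)\leq 10$. We may assume that $\rho(X_k)\geq 2$. Let $X'$ and $F$ be as in the proof of Theorem \ref{thm.main}. As $Y_k$ is canonical, every prime divisor on $X'$ has discrepancy zero over $Y_k$. So $-K_{X'}$ is movable by \eqref{eq.order}. Since $R(X')=R(Y_k)$, the argument of the first paragraph gives $a(P,X')\geq a(P,Y_k)\geq 0$ for all $P$. Thus $F$ is canonical of dimension at most two, and $-K_F$ is movable and big. So $F$ is $\mathbb P^1$ or a weak del Pezzo surface with Du Val singularities. In both cases $\rank\Cl(F)\leq 9$, and we conclude by \eqref{eq.fiber}.
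\end{proof}

\end{document}
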